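\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\def\AA{\mathcal{A}}\def\DD{\mathcal{D}}\def\FF{\mathcal{F}}\def\JJ{\mathcal{J}}
\def\NN{\mathcal{N}}\def\OO{\mathcal{O}}\def\UU{\mathcal{U}}\def\VV{\mathcal{V}}
\def\a{\mathfrak{a}}\def\b{\mathfrak{b}}\def\cc{\mathfrak{c}}\def\e{\mathfrak{e}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\k{\mathfrak{k}}\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}\def\n{\mathfrak{n}}\def\p{\mathfrak{p}}\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}\def\uu{\mathfrak{u}}\def\w{\mathfrak{w}}\def\z{\mathfrak{z}}
\def\ol{\overline}\def\sub{\subseteq}
\def\ev{{\ol{0}}}\def\od{{\ol{1}}}
\def\Hom{\operatorname{Hom}}\def\Spec{\operatorname{Spec}}\def\Ad{\operatorname{Ad}}
\def\Gr{\operatorname{Gr}}\def\spn{\operatorname{span}}\def\red{\mathrm{red}}

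\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Luna--Vust Theory for Spherical Supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to a finite equivariant normalization, the equivariant embeddings of every spherical homogeneous space of a quasireductive supergroup. They correspond to the colored fans whose cones are admissible, where admissibility means that certain finite systems of linear equations are solvable. For supersymmetric spaces, apart from some cones of Hermitian type, we turn this into a condition on restricted roots. This classifies the equivariantly normal supermonoids with quasireductive unit group. We also prove that every homogeneous space of a connected affine supergroup has a smooth equivariant completion.
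\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $G$ be a complex algebraic supergroup and $H$ a closed subgroup. Our goal is to describe the embeddings of $G/H$, meaning the $G$-supervarieties that contain $G/H$ as an open orbit. The main case is the spherical one, where the underlying group $G_0$ is reductive and a Borel subalgebra has an open orbit on $G/H$.

For reductive groups this problem was solved by Luna and Vust \cite{LV}; see also Knop \cite{Kn}. The normal embeddings of a spherical homogeneous space correspond to colored fans. Their theorem underlies the structure theory of spherical varieties. Its special cases include toric varieties, symmetric varieties \cite{DP,Vu}, and reductive monoids \cite{Vi,Ri}. Pezzini \cite{Pe} has recently extended it to non-reductive groups.

Sphericity for supergroups was introduced by Sherman. In \cite{Sh1} he classified the spherical indecomposable representations of the classical and exceptional Lie superalgebras. In \cite{Sh2} he asked how the theory of spherical varieties generalizes, and characterized the affine spherical supervarieties. For supersymmetric spaces, the Capelli eigenvalues \cite{SSS}, a Cartan--Helgason theorem \cite{Sh4}, and the Harish-Chandra isomorphism \cite{RSSS} are now available. The closest work on embeddings is that of Jankowski \cite{J1,J2}, who describes a large class of toric supervarieties by decorated fans. There $G$ is a supertorus, so that $G_0$ is a central torus.

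For general $G$ the classical constructions break down: $G/H$ need not be quasiprojective, and representations of $G$ need not be semisimple. The classical answer changes as well, because many colored fans of $G_0/H_0$ come from no supervariety. In this work we determine which fans occur.

\subsection{Structure of Paper}
The main results are stated below, and section \ref{sec_defns} collects notation and classical facts. Section \ref{sec_emb} constructs completions and normalizations. Section \ref{sec_proc} reduces the existence of an embedding to a question about one orbit at a time, using a lemma proven in appendix \ref{app}. We answer that question for spherical spaces in section \ref{sec_sph} and for supersymmetric spaces in section \ref{sec_sym}. Section \ref{sec_ex} contains computations.

\subsection{Statement of Main Results}
Throughout, $G$ is an affine algebraic supergroup over $\C$ and $G_0$ is connected. For an embedding $X$ of $G/H$, let $Z(X)$ be the normalization of the variety $X_\red$. It is an embedding of $G_0/H_0$. We call $X$ \emph{$G$-normal} if every finite morphism of embeddings $X'\to X$ is an isomorphism. For an ordinary group this is the usual normality. Our first theorem needs no hypothesis on $H$.

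\begin{thm}\label{thmA}\
\begin{enumerate}
\item $G/H$ has a smooth complete embedding, and every embedding receives a proper morphism from a smooth one.
\item Every embedding $X$ receives a finite morphism from a unique $G$-normal embedding $X^\nu$.
\item On $G$-normal embeddings the functor $X\mapsto Z(X)$ is fully faithful. For such $X$ the map $Z(X)\to X$ is a homeomorphism, and $X$ is affine (resp.\ complete) if and only if $Z(X)$ is.
\end{enumerate}
\end{thm}

Now suppose that $G$ is quasireductive, i.e.\ $G_0$ is reductive, and that $G_0/H_0$ is spherical. This holds whenever $G/H$ is spherical. Let $T\sub G_0$ be a maximal torus, $\Lambda$ the weight lattice of $G_0/H_0$, $\VV$ its valuation cone, and $x$ an adapted base point (see \ref{sph_facts}).

Let $(\tau,\DD)$ be a colored cone. Write $\Omega\sub G/H$ for the complement of the colors not in $\DD$, and $P=LP_u$ for the stabilizer of $\Omega$ in $G_0$. Choose $\zeta$ in the center of $\l$ which is positive on the roots of $\p_u$. The \emph{test modules} of the cone are the $P$-modules
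\[
(\C\zeta\oplus\p_u)^*\qquad\text{and}\qquad \C_\lambda,\ \ \lambda\text{ in a basis of }\tau^\perp\cap\Lambda .
\]
In each test module $E$ the $P_u$-invariants form a line $\C e_0$. We view $\bigwedge\g_\od$ as a $G_0$-submodule of $\UU\g$, and write $\ol{F}$ for the reduction of a function $F$ modulo nilpotents.

\begin{definition}\label{def_adm}
The cone $(\tau,\DD)$ is \emph{admissible} if for every test module $E$ there is a $P$-equivariant linear map $\varphi:E\to\C[\Omega]_\ev$ such that
\begin{enumerate}
\item[(a)] $\ol{\varphi(e_0)}(x)=1$;
\item[(b)] $\ol{u\varphi(e)}(x)=0$ whenever $u\in\bigwedge\g_\od$ and $e\in E$ are $T$-weight vectors whose total weight lies in $\Lambda$ and is negative somewhere on $\tau\cap\VV$.
\end{enumerate}
\end{definition}

The maps $\varphi$ form a finite-dimensional space, so (a) and (b) are a finite system of linear equations (see remark \ref{rem_finite}). The following is our main theorem.

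\begin{thm}\label{thmB}
Let $G$ be quasireductive and $G_0/H_0$ spherical. Taking the colored fan of $Z(X)$ is a bijection
\[
\{G\text{-normal embeddings of }G/H\}/\!\cong\ \longrightarrow\ \{\text{colored fans of admissible cones}\}.
\]
Orbits correspond to cones. Morphisms of embeddings, completeness and affineness are read from the fan by the classical rules.
\end{thm}

For supersymmetric spaces the answer can be given in terms of roots. Let $\theta$ be any involution of a quasireductive $G$, and let $K$ be an open subgroup of $G^\theta$. The restricted roots are the nonzero weights in $\g$ of a maximal $\theta$-split torus of $G_0$. Each color of $G_0/K_0$ is attached to a simple restricted root of $\g_\ev$. Call $(\tau,\DD)$ \emph{balanced} if $\DD$ consists of all the colors attached to some set $\Pi$ of these simple roots. The cones of affine and of toroidal embeddings are balanced, and every cone is balanced if $G_0/K_0$ has no Hermitian factor.

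Let $W_\Pi$ be the Weyl group of $\Pi$. We say that a restricted root \emph{cuts} $(\tau,\DD)$ if it takes both positive and negative values on $W_\Pi\cdot(\tau\cap\VV)$. The elements of $\tau^\perp\cap\Lambda$ are characters of $L$, and we write $L_\tau$ for their common kernel.

\begin{thm}\label{thmC}
A fan of balanced cones comes from an embedding of $G/K$ if and only if each of its cones $(\tau,\DD)$ has the following property: the subalgebra $\cc\sub\g$ generated by the root spaces of the roots that cut $(\tau,\DD)$ satisfies $\cc_\ev\sub\l_\tau$.
\end{thm}

By a supermonoid with unit group $G$ we mean an affine supervariety with a monoid structure whose group of units is $G$. Let $W$ be the Weyl group of $G_0$.

\begin{cor}\label{corD}
Let $G$ be quasireductive. The $(G\times G)$-normal supermonoids with unit group $G$ correspond bijectively to the $W$-stable strictly convex rational polyhedral cones in the cocharacter space of $T$ all of whose faces $\sigma$ satisfy the following. If $\Delta_\sigma$ is the set of roots of $\g$ taking both signs on $\sigma$, then the subalgebra generated by the $\g_\alpha$, $\alpha\in\Delta_\sigma$, has even part contained in
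\[
\spn_\C\sigma\oplus\bigoplus_{\alpha\in\Delta_\sigma}(\g_\alpha)_\ev .
\]
\end{cor}

The table below spells out theorem \ref{thmC} in three cases. In each one, the space containing $\tau$ has a standard basis $b_i$, and the restricted roots are the $b_i^*-b_j^*$. We write $i\sim j$ if $i=j$ or $b_i^*-b_j^*$ cuts the cone.

\renewcommand{\arraystretch}{1.5}
\[
\begin{tabular}{|c|c|}
\hline
$G/K$ & Condition on each cone\\
\hline
$GL(m|n)$ & $\sim$ is transitive; $b_i+b_j\in\spn\tau$ if $i\sim j$, $i\leq m<j$\\
\hline
$GL(m|2n)/OSP(m|2n)$ & $\sim$ is transitive; $2b_i+b_j\in\spn\tau$ if $i\sim j$, $i\leq m<j$\\
\hline
$Q(n)$ & $b_i\in\spn\tau$ if $i\sim j$ for some $j\neq i$\\
\hline
\end{tabular}
\]
\renewcommand{\arraystretch}{1}

\begin{remark}
We comment on the scope of these results.
\begin{itemize}
\item As in \cite{LV}, the subgroup $H$ is given. We do not classify spherical subgroups.
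\item $G$-normality differs from the normality of \cite{J2}, which is defined by Serre's conditions. The standard module $\Spec\C[t,\xi]$ of $GL(1|1)$ is smooth, yet its $G$-normalization is $\Spec\C[t,\xi/t]$. For a supertorus every fan occurs (proposition \ref{prop_basic}), and \cite{J2} addresses the complementary problem of describing the different $X$ with the same $X^\nu$.
\item Theorem \ref{thmC} comes from a necessary condition on stabilizers (lemma \ref{lem_bracket}). For general spherical $G/H$ that condition is not sufficient (example \ref{ex_fail}), which is why theorem \ref{thmB} uses linear systems.
\end{itemize}
\end{remark}

\section{Notation, Definitions, and Background}\label{sec_defns}

\subsection{Notation List}
\begin{itemize}
\item $\g,\h,\k,\l,\p,\dots$ the Lie superalgebras of $G,H,K,L,P,\dots$;
\item $\C(G/H)$ the stalk of $\OO_{G/H}$ at the generic point;
\item $\ol{F}\in\C(G_0/H_0)$ the reduction of $F\in\C(G/H)$;
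\item $X$ an embedding of $G/H$, and $Z$ an embedding of $G_0/H_0$;
\item $\g_{\ev,z}$ the stabilizer of $z\in Z$ in $\g_\ev$;
\item $\gamma:G_0/H_0\to\Gr(\g_\od)$ the map $gH_0\mapsto\Ad(g)\h_\od$.
\end{itemize}

\subsection{Supervarieties}
The quotient $G/H$ is a smooth superscheme with underlying variety $G_0/H_0$, and $G\cong\C^{0|\dim\g_\od}\times G_0$ as a right $G_0$-space \cite{MZ,MT}. We specify subgroups of $G$ by their Harish-Chandra pairs \cite{CCF}.

\begin{definition}
An \emph{embedding} of $G/H$ is an irreducible separated $G$-superscheme $X$ of finite type, with an equivariant open immersion $G/H\to X$, such that $\OO_X(V)\to\C(G/H)$ is injective for all nonempty open $V$. A morphism of embeddings is a morphism which is the identity on $G/H$.
\end{definition}

Thus $X$ is a supervariety in the sense of \cite{Sh2}. A morphism of embeddings is unique if it exists, and it is equivariant.

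A superscheme of finite type gives an ordinary scheme $(|X|,\OO_{X,\ev})$ of finite type, on which $\OO_{X,\od}$ is coherent. Hence coherence of proper direct images and Stein factorization hold as usual. For the same reason, affineness, separatedness and completeness may be tested on a finite surjective cover.

\subsection{Spherical Varieties}\label{sph_facts}
Let $G_0$ be reductive with Borel subgroup $B_0\supseteq T$, and let $G_0/H_0$ be spherical. The lattice $\Lambda$ consists of the weights $\lambda$ of the rational $B_0$-eigenfunctions $f_\lambda$. The $G_0$-invariant valuations form a cone $\VV\sub\Hom(\Lambda,\Q)$. A color is a $B_0$-stable prime divisor $D\sub G_0/H_0$, and it defines a vector $\rho(D)\in\Hom(\Lambda,\Q)$.

A colored cone is a pair $(\tau,\DD)$, where $\DD$ is a set of colors with $0\notin\rho(\DD)$, and $\tau$ is a strictly convex cone generated by $\rho(\DD)$ and finitely many elements of $\VV$, whose relative interior meets $\VV$. Normal embeddings $Z$ correspond to colored fans, and the $G_0$-orbits $Y\sub Z$ correspond to the cones of the fan \cite{LV,Kn}. We use two further facts, from \cite{BLV}, \cite{Kn} and \cite[\S\S15, 29]{Ti}. Let $Y$ correspond to $(\tau,\DD)$.

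\begin{enumerate}
\item[(S1)] The complement $Z_Y$ of the $B_0$-stable prime divisors not containing $Y$ is affine and $P$-stable. It meets $G_0/H_0$ in $\Omega_\red$. The remaining prime divisors of $Z_Y$ have valuations in $\tau\cap\VV$, and every $v\in\tau\cap\VV$ is non-negative on $\C[Z_Y]$. For $\lambda\in\tau^\perp\cap\Lambda$, the function $f_\lambda$ is a $P$-eigenfunction and a unit on $Z_Y$. There is a $P$-equivariant morphism $Z_Y\to P/L$. The set $Y^\circ=Y\cap Z_Y$ is closed in $Z_Y$ and is isomorphic to $P/L_\tau$.

\item[(S2)] Let $U$ be the unipotent radical of the stabilizer of the open $B_0$-orbit. That orbit contains a point $x$, called \emph{adapted}, with the following property. In every toroidal embedding, the complement of the colors is $U\times\ol{Tx}$, where $\ol{Tx}$ is the toric variety with the same fan.
\end{enumerate}

We conjugate $H$ so that $x=eH_0$. Two consequences of (S2) will be needed. First, if $M$ is a $B_0$-stable space of regular functions on $B_0x$ and $v\in\VV$, then
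\begin{equation}\label{eq_val}
\begin{gathered}
v\geq0\text{ on }M\iff\text{every weight vector of }M\\
\text{of weight }\lambda\in\Lambda\text{ with }\langle v,\lambda\rangle<0\text{ vanishes at }x.
\end{gathered}
\end{equation}
Indeed, by $U$-stability both sides say that the restriction of $M$ to $Tx$ involves only $f_\lambda$ with $\langle v,\lambda\rangle\geq0$. Second, let $v$ be a cocharacter of $T$ whose image is in the relative interior of $\tau\cap\VV$. Then
\begin{equation}\label{eq_lim}
y=\lim_{t\to\infty}v(t)x
\end{equation}
exists in $Y^\circ$ and does not depend on $v$.

\subsection{Symmetric Varieties}\label{sym_facts}
Here we follow \cite{Vu} and \cite[\S26]{Ti}. Let $A\sub T$ be a maximal $\theta$-split torus, and choose $B_0$ with $B_0K_0$ open. Then $eK_0$ is adapted, $\Lambda$ is the character lattice of $A/(A\cap K_0)$, and $\VV$ is the antidominant chamber of the restricted root system of $\g_\ev$. The centralizer of $A$ in $G_0$ is the product of $A$ and a subgroup of $K_0$.

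Each $\rho(D)$ is a positive multiple of a simple restricted coroot $\alpha^\vee$, and we say $D$ is attached to $\alpha$. Each $\alpha$ has one or two colors attached, two being possible only for Hermitian factors. A simple root of $G_0$ moves some color if and only if its restriction $\alpha$ is nonzero, and it moves only colors attached to $\alpha$.

It follows that for a balanced cone, $P$ is the standard parabolic subgroup defined by $\Pi$, and $L=P\cap\theta(P)$. The orbit $Px\cong P/(L\cap K_0)$ is affine, so its complement is the union of the $P$-stable colors. Hence $\Omega_\red=Px$. The elements of $W_\Pi$ have representatives in $L\cap K_0$.

\section{Embeddings and their Properties}\label{sec_emb}

In this section and the next, $G$ and $H$ are arbitrary.

\subsection{The Sheaf $\AA_Z$}

\begin{lemma}\label{lem_reg}
Let a Lie superalgebra $\q$ act by vector fields on $V\times\C^{0|n}$, where $V$ is a variety. Suppose that $\q_\od$ spans the odd tangent space at $z\in V$. Then a rational function $F$ is regular at $z$ if and only if $\ol{uF}$ is regular at $z$ for all $u\in\UU\q$.
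\end{lemma}

\begin{proof}
Only sufficiency needs proof. Choose $\xi_1,\dots,\xi_n\in\q_\od$ and odd coordinates $\eta_1,\dots,\eta_n$ near $z$ with $\ol{\xi_i\eta_j}=\delta_{ij}$. Write $F=\sum_IF_I\eta^I$ with $F_I\in\C(V)$. Suppose the $F_I$ with $|I|<k$ are regular at $z$. Subtracting these terms from $F$ preserves the hypothesis, so we may assume they vanish. Then $F_I=\pm\ol{\xi^IF}$ for $|I|=k$, and we conclude by induction.
\end{proof}

\begin{definition}
For an embedding $Z$ of $G_0/H_0$ and a nonempty open $V\sub Z$, set
\[
\AA_Z(V)=\{F\in\C(G/H):\ \ol{uF}\in\OO_Z(V)\text{ for all }u\in\UU\g\}.
\]
\end{definition}

By the Leibniz rule, $\AA_Z$ is a sheaf of $\g$-stable superalgebras. Since $\UU\g=\UU\g_\ev\cdot\bigwedge\g_\od$, it is enough to test $u\in\bigwedge\g_\od$. By lemma \ref{lem_reg}, the restriction of $\AA_Z$ to the open orbit is $\OO_{G/H}$.

The next proof uses the induced superspace $G\times^{G_0}Z$, which goes back to Koszul \cite{Ko}; see also \cite{Sh3}.

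\begin{prop}\label{prop_basic}
Suppose that $\gamma$ extends to a morphism $Z\to\Gr(\g_\od)$. Then $(Z,\AA_Z)$ is an embedding of $G/H$. It is locally isomorphic to $Z\times\C^{0|n}$, where $n=\dim\g_\od/\h_\od$. Its odd tangent space at $z$ is $\g_\od/\gamma(z)$.
\end{prop}

\begin{proof}
Let $r=\dim\h_\od$ and $M=G\times^{G_0}Z\cong\C^{0|r+n}\times Z$. Then $M$ contains $G/H_0$ as an open subscheme. The map $G/H_0\to G/H$ is smooth of relative dimension $(0|r)$ and is the identity on underlying varieties. So $\OO_{G/H}\sub\OO_{G/H_0}$ is the subsheaf killed by the vertical vector fields.

Restriction to $Z$ is an equivalence from $G$-equivariant coherent sheaves on $M$ to $G_0$-equivariant ones on $Z$. It takes the tangent sheaf to $\mathcal{T}_Z\oplus(\g_\od\otimes\OO_Z)$. Over the open orbit, it takes the sheaf of vertical vector fields to the subbundle of $\g_\od\otimes\OO$ with fibers $\gamma(z)$. By hypothesis this subbundle extends to $Z$. Therefore the vertical vector fields extend to a $G$-equivariant locally free sheaf $\FF$ of vector fields on $M$, of rank $(0|r)$. Lemma \ref{lem_reg}, applied to $M$, shows that the functions killed by $\FF$ form the sheaf $\OO_M\cap\C(G/H)=\AA_Z$.

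Near $z\in Z$, order the odd coordinates $\eta_j$ of $M$ so that $d\eta_1,\dots,d\eta_r$ are independent on $\gamma(z)$. Then $\FF$ has a local basis $D_1,\dots,D_r$ with $D_i\eta_j=\delta_{ij}$ for $j\leq r$. Over the open orbit, $[D_i,D_j]$ is vertical and kills $\eta_1,\dots,\eta_r$, so it is zero. Thus the $D_i$ and $\eta_i$, $i\leq r$, satisfy the relations of a Clifford algebra, and locally
\[
\OO_M=\AA_Z\otimes\textstyle\bigwedge[\eta_1,\dots,\eta_r],\qquad \AA_Z\cong\OO_M/(\eta_1,\dots,\eta_r).
\]
This gives the local form of $(Z,\AA_Z)$ and its tangent spaces. The action of $G$ on $M$ preserves $\FF$, so it descends.
\end{proof}

Now let $Z$ be any normal embedding of $G_0/H_0$. Choose an equivariant resolution $\widetilde Z$ of the closure of the graph of $\gamma$ in $Z\times\Gr(\g_\od)$ (see \cite{Kol}). By proposition \ref{prop_basic}, $\widetilde X=(\widetilde Z,\AA_{\widetilde Z})$ is a smooth embedding of $G/H$. The projection $\pi:\widetilde Z\to Z$ is proper and birational. Hence $\pi_*\OO_{\widetilde Z}=\OO_Z$, and therefore
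\begin{equation}\label{eq_push}
\pi_*\OO_{\widetilde X}=\AA_Z .
\end{equation}

\subsection{Normalization}

\begin{definition}
A normal embedding $Z$ of $G_0/H_0$ \emph{lifts} if $Z=Z(X)$ for some embedding $X$ of $G/H$.
\end{definition}

\begin{lemma}\label{lem_lift}
$Z$ lifts if and only if $(Z,\AA_Z)$ is a superscheme of finite type and $Z\to(Z,\AA_Z)$ is finite. In that case $(Z,\AA_Z)$ is an embedding, and it has a finite morphism to every embedding $X$ with $Z(X)=Z$.
\end{lemma}

\begin{proof}
Suppose that $X'=(Z,\AA_Z)$ has the two stated properties. Then it is separated, and $Z$ is the normalization of $X'_\red$. By \eqref{eq_push} and flat base change, the direct image of $\OO_{G\times\widetilde X}$ on $G\times X'$ is $\OO_{G\times X'}$. Since $G_0$ acts on $Z$, the action of $G$ on $\widetilde X$ descends to $X'$. So $X'$ is an embedding and $Z$ lifts.

Conversely, let $Z=Z(X)$, with $\nu:Z\to X$ the natural map. Since $\g$ preserves $\OO_X$, we have $\OO_X\sub\nu_*\AA_Z=(\nu\pi)_*\OO_{\widetilde X}$. This defines a morphism $\widetilde X\to X$, which is proper because its reduction is. Let $\widetilde X\to X^\nu\to X$ be its Stein factorization, so $X^\nu=\Spec_X\nu_*\AA_Z$. On $\widetilde Z$ the first map factors through a finite surjective map $Z\to X^\nu$. The fibers of $\widetilde X\to X^\nu$ are connected, so $Z\to X^\nu$ is bijective, hence a homeomorphism. Now \eqref{eq_push} gives $X^\nu=(Z,\AA_Z)$.
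\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}]
By Chevalley's theorem, $G_0/H_0$ has a normal projective embedding $Z$. For this $Z$ the embedding $\widetilde X$ is smooth and complete. Together with the morphism $\widetilde X\to X$ above, this proves (1).

Let $X^\nu=(Z(X),\AA_{Z(X)})$. If $X'\to X^\nu$ is a finite morphism of embeddings, then $Z(X')=Z(X)$, so lemma \ref{lem_lift} gives a morphism $X^\nu\to X'$. The two morphisms are mutually inverse, so $X^\nu$ is $G$-normal. Likewise, if $X'\to X$ is finite and $X'$ is $G$-normal, the finite morphism $X^\nu\to X'$ is an isomorphism. This proves (2).

In particular every $G$-normal embedding is of the form $(Z,\AA_Z)$. A morphism $Z_1\to Z_2$ induces $(Z_1,\AA_{Z_1})\to(Z_2,\AA_{Z_2})$ by the definition of $\AA$. Since $Z\to(Z,\AA_Z)$ is a finite homeomorphism, (3) follows.
\end{proof}

\subsection{A Necessary Condition}
For $y\in Z$, let $\e_y\sub\g_\od$ be the span of all limits of $\gamma(z)$ as $z\to y$, i.e.\ of the spaces $\gamma(y')$ with $y'\in\pi^{-1}(y)$. It is stable under the stabilizer of $y$ in $G_0$.

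\begin{lemma}\label{lem_bracket}
If $Z$ lifts, then $[\e_y,\e_y]\sub\g_{\ev,y}$ for all $y\in Z$.
\end{lemma}

\begin{proof}
Let $F$ be a function on $X=(Z,\AA_Z)$ near $y$. The regular function $(z,\xi)\mapsto\ol{\xi F}(z)$ vanishes when $z$ is in the open orbit and $\xi\in\gamma(z)$. By continuity, $\e_y$ lies in the stabilizer of $y\in X$. That stabilizer is a subalgebra, and its even part is $\g_{\ev,y}$ because $Z\to X$ is bijective.
\end{proof}

\section{Procedure for Constructing a Lift}\label{sec_proc}

To lift $Z$ we must contract $\widetilde X$ along the fibers of $\pi$. We show that the obstructions to this can be tested at the generic points of the orbits.

\begin{definition}
A $G_0$-orbit $Y\sub Z$ \emph{has enough functions} if, for some open $V$ meeting $Y$, the functions $\ol{F}|_Y$ with $F\in\AA_Z(V)$ generate a field of transcendence degree $\dim Y$.
\end{definition}

\begin{thm}\label{thm_point}
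Let $Z$ be a normal embedding of $G_0/H_0$ with finitely many orbits. Then $Z$ lifts if and only if every orbit has enough functions.
\end{thm}

\begin{proof}
Necessity follows from the finiteness in lemma \ref{lem_lift}. Suppose every orbit $Y$ has enough functions. Then sections of $\AA_Z$ give \'etale coordinates on a nonempty open subset of $Y$. Translating by $G_0$, they do so near every point of $Y$. Since there are finitely many orbits, we obtain:
\begin{equation}\label{eq_res}
\begin{gathered}
\text{for every scheme-theoretic point }z\in Z,\\
\text{the residue field }\kappa(z)\text{ is algebraic over the image of }\AA_{Z,z}.
\end{gathered}
\end{equation}

Let $\JJ$ be the nilradical of $\OO_{\widetilde X}$, and put $\AA_k=\pi_*(\OO_{\widetilde X}/\JJ^k)$. Then $\AA_1=\OO_Z$, and $\AA_k=\AA_Z$ for large $k$. By lemma \ref{lem_lift}, it suffices to prove by induction that $X_k=(Z,\AA_k)$ is a superscheme of finite type and that $Z\to X_k$ is finite.

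Assume this for $k$, and let $V=\Spec R$ be an affine open subset of $X_k$. With $\NN=\JJ^k/\JJ^{k+1}$ we have an exact sequence
\[
0\to H^0(\pi^{-1}V,\NN)\to\AA_{k+1}(V)\to R\xrightarrow{\ d\ }H^1(\pi^{-1}V,\NN).
\]
Both cohomology groups are finite $R_\ev$-modules, because $\widetilde Z\to X_k$ is proper. The map $d$ is the connecting map of a square-zero extension, so it is a derivation. Its localization at $z$ kills the image of $\AA_{Z,z}$. By \eqref{eq_res}, lemma \ref{lem_der} applies to $d|_{R_\ev}$. Thus $R'=R_\ev\cap\ker d$ is finitely generated, and $V\to\Spec R'$ is a finite homeomorphism.

Now $\ker d$ and $H^0(\pi^{-1}V,\NN)$ are finite $R'$-modules. Hence $R''=\AA_{k+1}(V)$ is finitely generated, and $V\to\Spec R''$ is a finite homeomorphism. For even $f\in R''$ we have $\AA_{k+1}(V_f)=R''_f$, since $\pi^{-1}V$ is Noetherian. So $(V,\AA_{k+1})=\Spec R''$, which completes the induction.
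\end{proof}

\section{The Spherical Case}\label{sec_sph}

Let $G$ be quasireductive and $G_0/H_0$ spherical. Fix a normal embedding $Z$ and an orbit $Y$ with colored cone $(\tau,\DD)$.

\begin{lemma}\label{lem_b}
A $P$-equivariant map $\varphi:E\to\C[\Omega]_\ev$ satisfies condition \textup{(b)} of definition \ref{def_adm} if and only if $\varphi(E)\sub\AA_Z(Z_Y)$.
\end{lemma}

\begin{proof}
The functions $\ol{u\varphi(e)}$ with $u\in\bigwedge\g_\od$ and $e\in E$ span a $P$-submodule $M\sub\C[\Omega_\red]$. By \eqref{eq_val}, condition (b) says that every $v\in\tau\cap\VV$ is non-negative on $M$. By (S1) and normality, this holds if and only if $M\sub\C[Z_Y]$.
\end{proof}

\begin{remark}\label{rem_finite}
Since $Px$ is dense, $\varphi$ is determined by the finitely many numbers $\ol{u\varphi(e)}(x)$, where $u$ and $e$ run over bases of $\bigwedge\g_\od$ and $E$. Thus the maps $\varphi$ form a subspace of $(\bigwedge\g_\od\otimes E)^*$, which depends only on $\DD$ and $E$. Admissibility asks for a vector in this subspace with one coordinate equal to $1$ and certain others equal to $0$. By lemma \ref{lem_b}, it does not depend on the choice of $x$.
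\end{remark}

The next lemma will let us lift functions equivariantly from $Y^\circ$. Its proof adapts the d\'evissage in Chevalley's affineness theorem \cite[6.7.1]{EGA}.

\begin{lemma}\label{lem_acyclic}
Suppose that $Z$ lifts, and let $R=\AA_Z(Z_Y)_\ev$. Then $H^i(P,M)=0$ for $i>0$ and every finitely generated $P$-equivariant $R$-module $M$.
\end{lemma}

\begin{proof}
By lemma \ref{lem_lift}, the open subscheme of $(Z,\AA_Z)$ on $Z_Y$ is affine, and $Z_Y\to\Spec R$ is a finite homeomorphism. By (S1), an equivariant $\C[Z_Y]$-module is an equivariant $\C[P/L]$-module, so it is induced from $L$. It is therefore acyclic, as $L$ is reductive.

We use Noetherian induction on the support of $M$. Let $I$ be the radical of the annihilator of $M$. Filtering by powers of $I$, we may assume $IM=0$. Put $R'=(\C[Z_Y]/I\C[Z_Y])_\red$. The map $R/I\to R'$ is finite and bijective on spectra. In characteristic zero, this makes it an isomorphism at the generic points. Consider evaluation at $1$,
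\[
\epsilon:\Hom_{R/I}(R',M)\to M .
\]
Its source is an equivariant $\C[Z_Y]$-module, hence acyclic. Its kernel and cokernel are supported on proper closed subsets of $\Spec R/I$, so they are acyclic by induction. The long exact sequences show that the image of $\epsilon$ is acyclic, and then that $M$ is.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
By theorem \ref{thmA} and the theorem of Luna and Vust, we must show that $Z$ lifts if and only if all its cones are admissible.

Suppose that $Z$ lifts, and keep the notation of lemma \ref{lem_acyclic}. The closed $P$-orbit $Y^\circ$ maps bijectively, hence isomorphically, onto a closed orbit in $\Spec R$. So $R\to\C[Y^\circ]$ is surjective. Let $I$ be its kernel and let $E$ be a test module. Since $H^1(P,E^*\otimes I)=0$, the map
\[
\Hom_P(E,R)\to\Hom_P(E,\C[P/L_\tau])
\]
is surjective. The target contains a map which is nonzero on $e_0$. For $E=\C_\lambda$ it is given by $f_\lambda$, and for $E=(\C\zeta\oplus\p_u)^*$ by the orbit map $p\mapsto\Ad(p)\zeta$. Let $\varphi$ be a preimage. Then $\ol{\varphi(e_0)}$ is a nonzero $P$-eigenfunction, so it does not vanish at $x$, and we may rescale to get (a). Condition (b) holds by lemma \ref{lem_b}.

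Conversely, suppose that $(\tau,\DD)$ is admissible. By lemma \ref{lem_b}, the maps $\varphi$ take values in $\AA_Z(Z_Y)$. For $E=\C_\lambda$, the function $\ol{\varphi(e_0)}$ is a nonzero multiple of the unit $f_\lambda$. For the remaining test module it is $P$-invariant, hence equal to $1$. So the reductions of the maps $\varphi$ define a $P$-equivariant morphism
\[
Z_Y\to(\zeta+\p_u)\times(\C^\times)^k,\qquad k=\dim\tau^\perp .
\]
The target is a single $P$-orbit of dimension $\dim P/L_\tau=\dim Y$. Hence $Y^\circ$ maps onto it, and $Y$ has enough functions. If all cones are admissible, then $Z$ lifts by theorem \ref{thm_point}.
\end{proof}

\section{The Supersymmetric Case}\label{sec_sym}

We use the notation of \ref{sym_facts}. Fix a normal embedding $Z$ of $G_0/K_0$ and an orbit $Y$ whose cone $(\tau,\DD)$ is balanced. Put $\sigma=W_\Pi\cdot(\tau\cap\VV)$, and let $y$ be the point \eqref{eq_lim}.

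\subsection{Setup}

\begin{lemma}\label{lem_sigma}
We have $\spn\sigma=\spn\tau$. A restricted root of $\g_\ev$ cuts $(\tau,\DD)$ if and only if it lies in $\Z\Pi$.
\end{lemma}

\begin{proof}
For $v\in\VV$ and $w\in W_\Pi$, the vector $wv-v$ is a non-negative combination of $\Pi^\vee\sub\tau$. So $\sigma\sub\tau$.

A simple root outside $\Pi$ is non-positive on $\tau$, so it either vanishes on $\tau$ or is negative on its relative interior. Take $v\in\VV$ in the relative interior of $\tau$. After adding a small element of $\spn\Pi^\vee$, we may assume that $\alpha(v)<0$ for all $\alpha\in\Pi$. Then $\tau\cap\VV$ contains a neighborhood of $v$ in $\spn\tau$, which proves the first claim. Each root in $\Z\Pi$ takes both signs on $W_\Pi v$. The other positive roots are permuted by $W_\Pi$, so they are non-positive on $\sigma$.
\end{proof}

\begin{lemma}\label{lem_retract}
There is a $P$-equivariant morphism $Z_Y\to P/L_\tau$ sending $x$ to the base point. The stabilizer of $y$ in $P$ is $L_\tau$.
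\end{lemma}

\begin{proof}
We use the logarithmic derivative, as in the usual proof of the local structure theorem \cite{BLV,Ti}. Choose a dominant $\lambda\in\Lambda$ whose orthogonal simple restricted roots are exactly $\Pi$. Then $f_\lambda$ is a $P$-eigenfunction and a unit on $Px$. Define $\mu(z)\in\g_\ev^*$ by $\mu(z)(\xi)=(\xi f_\lambda/f_\lambda)(z)$. This map is regular on $Px$. It is also regular along the $G_0$-stable divisors, since $\g_\ev$ is tangent to them. So $\mu$ is a $P$-equivariant morphism on $Z_Y$.

Extend $\lambda$ to $\g_\ev$ by zero on the root spaces. Then $\mu(x)=\lambda$, since the two agree on the Lie algebra of $B_0$ and vanish on $\k_\ev$. The orbit $P\lambda=\lambda+\p^\perp\cong P/L$ is closed, so it contains $\mu(Z_Y)$. Combining $\mu$ with the units $f_\chi$, $\chi\in\tau^\perp\cap\Lambda$, gives the required morphism.

Since $A$ fixes $\lambda$, we have $\mu(y)=\lambda$. So the stabilizer of $y$ in $P$ lies in $L$. It is conjugate to $L_\tau$ by (S1), and therefore equals $L_\tau$.
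\end{proof}

In particular $L\cap K_0\sub L_\tau$.

\subsection{Necessity}

\begin{prop}\label{prop_nec}
If $Z$ lifts, then $\cc_\ev\sub\l_\tau$.
\end{prop}

\begin{proof}
Suppose that $\alpha$ is positive somewhere on $\tau\cap\VV$. Then $\alpha(v)>0$ for some cocharacter $v$ of $A$ in the relative interior of $\tau\cap\VV$. For odd $\xi\in\g_\alpha$ we have $\xi+\theta\xi\in\k$, so
\[
\xi+t^{-2\alpha(v)}\theta\xi\in\gamma(v(t)x).
\]
Letting $t\to\infty$ gives $\xi\in\e_y$. The representatives of $W_\Pi$ in $L\cap K_0$ fix $y$, so $\e_y$ contains $(\g_\alpha)_\od$ for every cutting root $\alpha$. For such $\alpha$, lemma \ref{lem_sigma} gives $(\g_\alpha)_\ev\sub[\l,\l]\sub\g_{\ev,y}$. By lemma \ref{lem_bracket}, $\g_{\ev,y}\oplus\e_y$ is a subalgebra, so it contains $\cc$.

By lemma \ref{lem_retract}, $\g_{\ev,y}\cap\p=\l_\tau$. Hence $\cc_\ev\cap\p_u=0$. As $\cc_\ev$ is stable under $A$ and $\theta$, it lies in $\l$, and therefore in $\l_\tau$.
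\end{proof}

\subsection{Sufficiency}

\begin{prop}\label{prop_suf}
If $\cc_\ev\sub\l_\tau$, then $Y$ has enough functions.
\end{prop}

\begin{proof}
We will construct subgroups $S\sub Q\sub G$ and pull functions back from $Q/S$.

\emph{Step 1: the subalgebras.} Group the $A$-weight spaces of $\g$ as
\[
\g=\uu\oplus\w\oplus\z\oplus\theta\uu .
\]
Here the weights of $\w$ take both signs on $\sigma$, those of $\z$ vanish on $\sigma$, and those of $\uu$ are non-positive but not identically zero on $\sigma$. Thus $\cc$ is generated by $\w$. Both $\uu$ and $\z$ are subalgebras, and $\z$ normalizes $\uu$ and $\w$.

The weights of $\uu\oplus\w$ are exactly those that are negative somewhere on $\sigma$. Therefore $[\uu,\w]\sub\uu+\w$. The Jacobi identity and induction on the length of a bracket of elements of $\w$ now give $[\uu,\cc]\sub\uu+\cc$. So
\[
\m=\cc+\z,\qquad \q=\uu+\m
\]
are subalgebras. Comparing weights, we find $\q+\theta\q=\g$ and $\q\cap\theta\q=\m$. Hence $\q+\k=\g$ and $\q\cap\k\sub\m$. By lemma \ref{lem_sigma}, $\p\sub\q$.

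Let $A_\tau\sub A$ be the subtorus with cocharacter space $\spn\tau$. It centralizes $\z$ by lemma \ref{lem_sigma}. So $\cc+\a_\tau$ is an ideal of $\m$, and
\[
\s=\cc+\a_\tau+(\q\cap\k)
\]
is a subalgebra.

\emph{Step 2: the subgroups.} Let $Q_0\supseteq P$ be the parabolic subgroup with Lie algebra $\q_\ev$, and let $Q=(Q_0,\q)$. The connected group $M_0=Q_0\cap\theta(Q_0)$ contains $Q_0\cap K_0$. Its Lie algebra is $\m_\ev=\l+\z_\ev$, because $\cc_\ev\sub\l$. Let $N\sub L_\tau$ be generated by $A_\tau$ and the root subgroups of $G_0$ whose restricted roots cut the cone. Then $N$ is normal in $M_0$, so $S_0=N(Q_0\cap K_0)$ is a closed subgroup.

We have $L=N(L\cap K_0)A$ and $L_\tau\cap A=A_\tau(A\cap K_0)$. Hence
\[
L_\tau=N(L\cap K_0)=P\cap S_0 .
\]
Since $\cc_\ev\sub\l_\tau$, it follows that $S_0$ has Lie algebra $\s_\ev$. The group $Q_0\cap K_0\sub M_0$ normalizes $\cc+\a_\tau$ and $\q\cap\k$, so $S_0$ normalizes $\s$. Thus $S=(S_0,\s)$ is a subgroup with $Q\cap K\sub S\sub Q$.

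\emph{Step 3: the functions.} Since $\q+\k=\g$, the orbit $Q/(Q\cap K)$ is open in $G/K$, and it contains $\Omega$. Let $\psi:Q/(Q\cap K)\to Q/S$ be the projection. It maps $\Omega$ onto an open subscheme $V$ with $V_\red=P/L_\tau$, so $V$ is affine. For $f\in\C[V]$, the function $F=\psi^*f$ is regular on $\Omega$. We claim that $F\in\AA_Z(Z_Y)$.

For $u\in\UU\q$ we have $uF=\psi^*(uf)$, so $\ol{uF}\in\C[Z_Y]$ by lemma \ref{lem_retract}. We must extend this to $u\in\UU\g$. By normality it suffices to work along a $G_0$-stable prime divisor $D\supseteq Y$. Let $v\in\tau\cap\VV$ be a cocharacter of $A$ on its ray. The point $z=\lim_{t\to\infty}v(t)x$ lies in the open orbit of $D$. The map $\gamma$ extends over that orbit, because it has codimension one in the normal variety $Z$. The computation in proposition \ref{prop_nec} gives
\[
\gamma(z)=(\k\cap\g^v)_\od\oplus\bigoplus_{\alpha(v)>0}(\g_\alpha)_\od ,
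\]
where $\g^v$ is the centralizer of $v$. Now $\q$ contains every $\g_\alpha$ with $\alpha(v)<0$. Also $\g^v=(\q\cap\g^v)+(\k\cap\g^v)$, because $\q+\theta\q=\g$. So $\q_\od+\gamma(z)=\g_\od$. By proposition \ref{prop_basic} and lemma \ref{lem_reg}, $F$ is a section of $\AA_Z$ near $z$. This proves the claim.

Finally, $\C[V]\to\C[P/L_\tau]$ is surjective, and $Y^\circ$ maps onto $P/L_\tau$, which has dimension $\dim Y$. So $Y$ has enough functions.
\end{proof}

Theorem \ref{thmC} follows from propositions \ref{prop_nec} and \ref{prop_suf} and theorem \ref{thm_point}.

\section{Computations and Examples}\label{sec_ex}

\subsection{Supermonoids}

\begin{proof}[Proof of corollary \ref{corD}]
View $G$ as a supersymmetric space for $G\times G$. If $X$ is an affine embedding, then $\C[X]\sub\C[G]$ is stable under left and right translation. Its coproduct therefore lies in
\[
(\C[X]\otimes\C[G])\cap(\C[G]\otimes\C[X])=\C[X]\otimes\C[X].
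\]
So affine embeddings are the same as supermonoids with unit group $G$.

The normal affine embeddings of $G_0$ correspond to the $W$-stable strictly convex rational polyhedral cones in the cocharacter space. Up to $W$, the faces of such a cone are the sets $\sigma=W_\Pi\cdot(\tau\cap\VV)$ attached to the cones of the colored fan (\cite{Vi,Ri}, \cite[\S27]{Ti}).

The restricted root spaces in $\g\times\g$ are $\g_\alpha\times\g_{-\alpha}$. Hence $\cc=\cc'\times\cc'$, where $\cc'$ is generated by the $\g_\alpha$ with $\alpha\in\Delta_\sigma$. By lemma \ref{lem_sigma}, $\l_\tau$ meets each factor in the space displayed in the corollary. Now apply theorems \ref{thmA} and \ref{thmC}.
\end{proof}

\subsection{The Table}
In the first two rows, write the standard module as $V_1\oplus\dots\oplus V_{m+n}$. Here $V_i=\C^{1|0}$ for $i\leq m$. For $j>m$ we take $V_j=\C^{0|1}$ in the first row. In the second row $V_j=\C^{0|2}$ and the sum is orthogonal. The vector $b_i$ is the projection onto $V_i$, and the restricted root spaces are given by the $\Hom(V_i,V_j)$.

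The cutting root spaces generate the sum of the algebras $\mathfrak{sl}(\bigoplus_{i\in C}V_i)$, where $C$ runs over the connected components of $\sim$ with $|C|>1$. The even part lies in $\l$ if and only if any two indices of the same parity in $C$ are related. Since $\sim$ is $W_\Pi$-invariant, this happens exactly when $\sim$ is transitive. In that case the even part lies in $\l_\tau$ if and only if $\spn\tau$ contains all combinations of the $b_i$, $i\in C$, of supertrace zero. Differences $b_i-b_j$ of the same parity lie in $\spn\tau$ automatically, and what remains is the condition in the table.

For $Q(n)$ all roots are roots of $\g_\ev$, so $\sim$ is transitive. Each class $C$ with $|C|>1$ contributes a full $\mathfrak{gl}(|C|)$ to the even part, which gives the last row.

\subsection{Borel Subalgebras}
The tables of \cite{Sh1} record the Borel subalgebras for which each representation is spherical. This information can be read from a completion. Let $G_0/H_0$ be spherical. Let $\chi$ be a generic dominant cocharacter of $T$, and let $\b$ and $\n^-$ be the sums of the non-negative and the negative weight spaces of $\chi$ in $\g$.

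\begin{prop}\label{prop_borel}
Let $Z$ be a complete embedding to which $\gamma$ extends. Then $\b$ has an open orbit on $G/H$ if and only if some point of $(Z,\AA_Z)$ is fixed by $T$ and $\n^-$. Such a point lies in a closed orbit.
\end{prop}

\begin{proof}
If $\n^-$ fixes $y$, then $\b_\od+\gamma(z)=\g_\od$ for $z=y$, and hence for generic $z$. So $\b$ has an open orbit. Conversely, suppose that $\b+\h=\g$. Then the limit of $\Ad(\chi(t))\h$ as $t\to0$ contains $\n^-$, so $\n^-$ fixes the limit of $\chi(t)x$. The points fixed by $\n^-$ thus form a nonempty complete $T$-stable set, which contains a $T$-fixed point. The stabilizer of that point in $G_0$ is parabolic, so its orbit is closed.
\end{proof}

\begin{example}[Complete superquadrics]
Let $G=GL(m|2n)/\C^\times$, and let $G/K$ be the space of non-degenerate even supersymmetric forms up to scalar. The hyperplanes $b_i^*=b_j^*$ divide $\VV$ into $\binom{m+n}{m}$ unimodular cones, one for each shuffle of the $m$ even and $n$ odd indices. Let $Z$ be the smooth complete toroidal embedding with this fan. No root changes sign on a cone, so $\gamma$ extends to $\ol{Tx}$, and hence to $Z$ by (S2).

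We obtain a smooth complete analogue of the variety of complete quadrics \cite{DP}. It has $\binom{m+n}{m}$ closed orbits. They are the supervarieties of flags with $m$ steps of size $(1|0)$ and $n$ steps of size $(0|2)$. By proposition \ref{prop_borel}, $G/K$ is spherical exactly for the $\epsilon\delta$-sequences in which the $\delta$'s come in adjacent pairs. This explains the list found in \cite{Sh1} for $S^2GL_{m|2n}$.
\end{example}

\subsection{The Condition on Stabilizers Is Not Sufficient}

\begin{example}\label{ex_fail}
Let $G_0=(\C^\times)^3$, with coordinates $(s,t,z)$, act on a basis $\xi_1,\dots,\xi_4$ of $\g_\od$ by the characters $st^{-2}$, $s^{-2}t$, $1$, $s^{-1}t^2$. For $\xi=\sum a_i\xi_i$ set
\[
[\xi,\xi]=(a_3^2-a_1a_4)\,z\partial_z .
\]
Let $H_0$ be trivial and $\h=\C(\xi_1+\xi_2+\xi_3+\xi_4)$. Then $G/H$ is spherical in the sense of \cite{Sh1}, for the Borel subalgebra with odd part spanned by $\xi_1,\xi_2,\xi_3$.

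On $Z=\C^2\times\C^\times$, the line $\gamma(s,t,z)$ is spanned by $s^3\xi_1+t^3\xi_2+s^2t^2\xi_3+st^4\xi_4$. So $\gamma$ is regular away from $s=t=0$, where $\e_y=\C\xi_1+\C\xi_2$. Thus $[\e_y,\e_y]=0$ for all $y\in Z$.

Nevertheless $Z$ does not lift. If $F$ is a section of $\AA_Z$ near $y=(0,0,1)$, then
\[
s^3\,\ol{\xi_1F}+t^3\,\ol{\xi_2F}+s^2t^2\,\ol{\xi_3F}+st^4\,\ol{\xi_4F}=0 .
\]
Since $s^2t^2\notin(s^3,t^3)$, this forces $\ol{\xi_3F}(y)=0$. In a lift, $\xi_3$ would therefore fix $y$. So would $[\xi_3,\xi_3]=z\partial_z$, which is false.
\end{example}

\appendix
\section{Kernels of Derivations}\label{app}

Let $R$ be a finitely generated commutative $\C$-algebra. Call a subalgebra $R'$ \emph{large} if $R$ is finite over $R'$ and $\Spec R\to\Spec R'$ is bijective. Large subalgebras are finitely generated by the Artin--Tate lemma, and largeness is transitive.

\begin{lemma}\label{lem_der}
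Let $d:R\to M$ be a derivation into a finite $R$-module. Suppose that for every prime $\p$, the field $\kappa(\p)$ is algebraic over the image of $\ker(d_\p:R_\p\to M_\p)$. Then $\ker d$ is large.
\end{lemma}

\begin{proof}
Choose a radical ideal $I$ and $e\geq0$ with $I^eM=0$. We use induction on $\dim R/I$ and then on $e$. If $I=R$ or $e=0$, then $M=0$ and there is nothing to prove.

Let $d':R\to M/(IM+R\,dI)$ be the induced derivation. It factors through $R/I$. At a minimal prime $\p$ of $I$, it gives a derivation of $\kappa(\p)$ which vanishes on a subfield over which $\kappa(\p)$ is algebraic. In characteristic zero such a derivation is zero. So the module generated by $d'R$ has support of dimension less than $\dim R/I$. The hypothesis is inherited by $d'$, so by induction $R_1=\ker d'$ is large.

Let $R_2=d^{-1}(IM)$, a subalgebra containing $I^2$. The Leibniz rule gives $IM+R\,dI=IM+dI$, so $R_1=R_2+I$. Hence $R_1$ is integral, and so finite, over $R_2$. The two algebras share the ideal $I^2$, and $R_2/(I\cap R_2)=R_1/I$. Thus their spectra are in bijection, and $R_2$ is large in $R$.

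Finally consider $d:R_2\to IM$, which has the same kernel as $d$. Its target is a finite $R_2$-module killed by $(I\cap R_2)^{e-1}$. Let $\p$ be a prime of $R$ and $\p_2=\p\cap R_2$. Since $R_2$ is large, $R_\p=R\otimes_{R_2}(R_2)_{\p_2}$. The map $R\to M/IM$ is $R_2$-linear with kernel $R_2$, so $\ker d_\p\sub(R_2)_{\p_2}$. Therefore the hypothesis holds for $d|_{R_2}$. By induction $\ker d$ is large in $R_2$, and hence in $R$.
\end{proof}

\end{document}
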